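\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[From virtual endomorphisms to self-similar Lie algebras]
{On the passage from virtual endomorphisms to self-similar Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Futorny, Kochloukova and Sidki that
relate self-similar structures on a Lie algebra to its virtual endomorphisms.
We define the virtual endomorphism on the stabilizer of the origin, and show that
the homomorphism property of the resulting map has to be checked only at the
origin. This one argument replaces the separate computations for their six
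existence criteria and for $sl_{n+1}(k)$. We also treat directly their
metabelian example of lamplighter type.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p\geq 0$, let $n\geq 1$ and put
$$
X=k[x_1,\ldots,x_n]\ \hbox{ if } p=0,\qquad
X=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)\ \hbox{ if } p>0 .
$$
Bartholdi \cite{Bar} based a theory of self-similar Lie algebras on homomorphisms
$$
\psi: L\to L\wr\Der X=(X\otimes L)\leftthreetimes\Der X .
$$
Such a map makes the Lie algebra $L$ act on all tensor powers of $X$, much as a
self-similar group acts on the levels of a rooted tree. We recall the
definitions in Section~\ref{prel}.

For groups, self-similar actions are encoded by virtual endomorphisms \cite{NS}.
Futorny, Kochloukova and Sidki \cite{FKS} carried this method over to Lie
algebras. Regard the elements of $X\otimes L$ as polynomials with coefficients in
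$L$, and let $H$ be the ideal $\psi^{-1}(X\otimes L)$. The {\bf virtual
endomorphism} of $\psi$ is its constant term
$$
\theta:H\to L,\qquad \theta(h)=\psi(h)(0).
$$
The central result of \cite{FKS} is the passage from $\theta$ back to $\psi$.
Their Theorem~A recovers $\psi$ and its properties from $\theta$, and their
Theorem~B constructs $\psi$ from a given $\theta$. We prove both in a more
general form and deduce their Theorems~C and~D. We keep their lettering, and
numbered references are to the arXiv version of \cite{FKS}.

\medskip
{\bf Notation.} We write $\partial_i=\partial/\partial x_i$ and use multi-indices
$\alpha\in\mathbb Z_{\geq0}^n$. Let $\Lambda$ be the set of $\alpha$ with
$\alpha!\neq0$ in $k$, so that $\{x^\alpha\}_{\alpha\in\Lambda}$ is a basis of
$X$. For $a,y_1,\ldots,y_n\in L$ we put
$y^\alpha\circ a=(\ad y_1)^{\alpha_1}\cdots(\ad y_n)^{\alpha_n}(a)$. Finally,
$\Der_0X$ is the subalgebra of derivations $\sum f_i\partial_i$ with all
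$f_i(0)=0$.

\bigskip
{\bf Theorem A.} {\it Let $\psi:L\to L\wr\Der X$ be a homomorphism with virtual
endomorphism $\theta:H\to L$, and suppose that $\psi(y_i)=\partial_i$ for some
$y_1,\ldots,y_n\in L$. Then

a) for all $h\in H$
\begin{equation}\label{formulaA}
\psi(h)=\sum_{\alpha\in\Lambda}\frac{x^\alpha}{\alpha!}\otimes
\theta(y^\alpha\circ h);
\end{equation}

b) $\Ker\psi$ is the largest ideal of $L$ contained in $\Ker\theta$;

c) the kernel of the action of $L$ on $\bigoplus_{r}X^{\otimes r}$ is the largest
ideal $J$ of $L$ with $J\subseteq H$ and $\theta(J)\subseteq J$;

d) if $V\subseteq H$ is a finite dimensional subspace and
$\theta(y^\alpha\circ V)\subseteq V$ for all $\alpha\in\Lambda$, then the
elements of $V$ are finite state;

e) if $p>0$ and $\theta(H)=L$, then the action is transitive.}

\bigskip
In \cite{FKS} it is assumed in addition that $L$ splits over $H$, that the $y_i$
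commute, that $n=1$ in part e), and that
\begin{equation}\label{nil}
\theta(y_i^m\circ H)=0\ \hbox{ for some $m$ and all $i$, where $m=p$ if $p>0$.}
\end{equation}
In that case $\theta(y^\alpha\circ H)=0$ whenever some $\alpha_i\geq m$, so a)
and d) take the truncated form given there.

The virtual endomorphism of a group is defined on the stabilizer of one vertex,
whereas $H$ corresponds to the stabilizer of the whole first level. For the
converse of Theorem A we follow the group case and work with the stabilizer $P$
of the origin.

\bigskip
{\bf Theorem B.} {\it Let $\rho:L\to\Der X$ be a homomorphism and let
$y_1,\ldots,y_n\in L$ be commuting elements with $\rho(y_i)=\partial_i$. Put
$P=\rho^{-1}(\Der_0X)$, so that $L=P\oplus ky_1\oplus\cdots\oplus ky_n$ as a
vector space. Let $\theta:P\to L$ be a homomorphism, extended linearly to $L$ by
$\theta(y_i)=0$. Suppose that for each $a\in L$
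\begin{equation}\label{finite}
\{\alpha\in\mathbb Z_{\geq 0}^n\mid\theta(y^\alpha\circ a)\neq0\}
\ \hbox{ is a finite subset of }\Lambda .
\end{equation}
Then
\begin{equation}\label{formulaB}
\psi(a)=\rho(a)+\sum_{\alpha\in\Lambda}\frac{x^\alpha}{\alpha!}\otimes
\theta(y^\alpha\circ a)
\end{equation}
defines a homomorphism $\psi:L\to L\wr\Der X$ with $\psi(y_i)=\partial_i$, whose
virtual endomorphism is the restriction of $\theta$ to $\Ker\rho$.

Conversely, every homomorphism $\psi$ with derivation part $\rho$ and
$\psi(y_i)=\partial_i$ arises from exactly one such $\theta$.}

\bigskip
Theorem B of \cite{FKS} is the case where $L=H\leftthreetimes L_0$, the algebra
$L_0$ is abelian with basis $y_1,\ldots,y_n$, and $\rho(H)=0$. Then $P=H$, and
the hypothesis made there gives (\ref{nil}), hence (\ref{finite}). Five more
criteria, for particular non-abelian $L_0$, are proved one at a time in
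\cite[Sections 5--7]{FKS}. They all follow from Corollary \ref{split}.

The next result is the case where $\rho$ and $\theta$ are both inclusions. Put
$E=\sum_jx_j\partial_j$ and, for $1\leq i,j\leq n$,
$$
E_{i,n+1}=\partial_i,\qquad E_{i,j}=-x_j\partial_i,\qquad
E_{n+1,i}=-x_iE,\qquad E_{n+1,n+1}=E .
$$
These are the classical projective vector fields, whose brackets are those of
the matrix units. When $p\nmid n+1$ they span a copy of $sl_{n+1}(k)$, and as in
\cite{FKS} we identify $sl_{n+1}(k)$ with this span.

\bigskip
{\bf Theorem C.} {\it Every subalgebra $L$ of $\Der X$ that properly contains
$\sum_ik\partial_i$ is a faithful self-similar Lie algebra. For $L=sl_{n+1}(k)$,
where $p\nmid n+1$, such a structure is given by
\begin{gather*}
\psi(E_{i,n+1})=\partial_i,\qquad \psi(E_{i,j})=E_{i,j}+1\otimes E_{i,j},\\
\psi(E_{n+1,i})=E_{n+1,i}+1\otimes E_{n+1,i}
+\sum_{j=1}^n x_j\otimes(E_{j,i}-\delta_{i,j}E_{n+1,n+1}).
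\end{gather*}}

The last application is to a family of Lie algebras of lamplighter type.

\bigskip
{\bf Theorem D.} {\it Let $L=A\leftthreetimes Q$, where $A=k[t]$ is abelian, $Q$
is abelian with basis $q_1,\ldots,q_d$, and $[q_i,f]=t^if$ for $f\in A$. Then

a) $L$ has a faithful, recurrent and contracting self-similar structure in which
every element is finite state;

b) this structure is transitive if $p>0$;

c) it is not regularly weakly branched;

d) $L$ has homological type $FP_d$ if $p=0$ or $p>d$.}

\bigskip
Formula (\ref{formulaA}) is due to \cite{FKS}, and our proof of Theorem A
condenses theirs. The induction in part e) goes back to \cite{Bar}. The main
saving is in the existence statements. In \cite{FKS} the two sides of
$[\psi(a),\psi(b)]=\psi([a,b])$ are expanded and compared coefficient by
coefficient, anew for each derivation part and in six cases for $sl_{n+1}(k)$. We
expand neither side. Their differences span a space that is closed under
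differentiation and vanishes at the origin, and such a space is zero.

The idea of rebuilding a transitive structure from the stabilizer of a point is
classical. It underlies the realization theorem of Guillemin and Sternberg
\cite{GS} and Blattner's produced representations \cite{Bl}, and Theorem B is an
elementary relative of these results. Also close are the Kaluzhnin--Krasner
embedding of Petrogradsky, Razmyslov and Shishkin \cite{PRS} and the evaluation
of lifts of vector fields on a point stabilizer, as in \cite{J}. For $p=0$ and
$L=\Der X$, the map in Theorem C appears in the work of Billig, Ingalls and Nasr
\cite[Theorem 3.1]{BIN} and of Billig and Ingalls \cite[Theorem 22]{BI}, where it
is verified by computing brackets. None of these results is used below.

In \cite{FKS}, Theorem D d) is obtained by applying power sums to the
Bryant--Groves invariant and invoking Kochloukova's criterion \cite{K}. We keep
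the power sums, and prove the one implication of that criterion which we need by
a standard argument with the Koszul complex.

\section{Preliminaries}\label{prel}

\subsection{The wreath product and the action}
In $L\wr\Der X$ the bracket of $\Der X$ is extended by
$$
[f\otimes a,g\otimes b]=fg\otimes[a,b],\qquad
[\delta,f\otimes a]=\delta(f)\otimes a .
$$
If $V$ is an $L$-module, then $L\wr\Der X$ acts on $X\otimes V$ by
$$
(f\otimes a)\cdot(g\otimes v)=fg\otimes a\cdot v,\qquad
\delta\cdot(g\otimes v)=\delta(g)\otimes v ,
$$
so $L$ acts on $X\otimes V$ through $\psi$. Starting from the trivial module
$X^{\otimes0}=k$, this defines the action of $L$ on every $X^{\otimes r}$.

\subsection{Terminology}
We follow \cite{Bar} and \cite{FKS}. The algebra $L$ is {\bf $\psi$-self-similar}
if $\psi$ is injective and proper, where proper means that $\psi(L)$ lies neither
in $X\otimes L$ nor in $\Der X$. The structure is {\bf faithful} if the action on
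$\bigoplus_rX^{\otimes r}$ is faithful, and {\bf recurrent} if $\theta(H)=L$. For
$p>0$ put $\omega=(x_1\cdots x_n)^{p-1}$. The action is {\bf transitive} if
$\omega^{\otimes r}$ generates the module $X^{\otimes r}$ for all $r$. A
recurrent transitive structure is {\bf regularly weakly branched} if
$X\otimes K\subseteq\psi(K)$ for some ideal $K\neq0$.

For a subspace $V\subseteq L$ let $S(V)$ be the least subspace with
$\psi(V)\subseteq X\otimes S(V)+\Der X$. An element is {\bf finite state} if it
lies in a finite dimensional $V$ with $S(V)\subseteq V$. The structure is
{\bf contracting} if there is a finite dimensional $V$ such that each $a\in L$
satisfies $S^r(ka)\subseteq V$ for all large $r$. Lastly, a module is of
{\bf type $FP_d$} if it has a projective resolution that is finitely generated in
degrees $\leq d$, and $L$ is of type $FP_d$ if the trivial $U(L)$-module $k$ is.

\subsection{Evaluation at the origin}
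If $\delta\in\Der_0X$ and $F\in X\otimes L$, then $[\delta,F](0)=0$. Therefore
$$
\ev:(X\otimes L)\leftthreetimes\Der_0X\to L,\qquad \ev(F+\delta)=F(0),
$$
is a homomorphism of Lie algebras. We also need Taylor's formula.

\begin{lemma}\label{taylor}
Every $F\in X\otimes L$ satisfies
$$
F=\sum_{\alpha\in\Lambda}\frac{x^\alpha}{\alpha!}\otimes(\partial^\alpha F)(0).
$$
In particular, if a subspace $M\subseteq X\otimes L$ is stable under all
$\partial_i$ and $F(0)=0$ for all $F\in M$, then $M=0$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\Lambda$, the value $(\partial^\alpha x^\beta)(0)$ is
$\alpha!$ if $\alpha=\beta$, and $0$ otherwise.
\end{proof}

\section{Recovering the self-similarity: proof of Theorem A}

a) Since $\psi(y^\alpha\circ h)=\partial^\alpha\psi(h)$, formula
(\ref{formulaA}) is Taylor's formula for $\psi(h)$. It implies that
\begin{equation}\label{ideal}
\psi(J)\subseteq X\otimes\theta(J)\quad
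\hbox{for every ideal $J$ of $L$ contained in $H$.}
\end{equation}

b) The ideal $\Ker\psi$ lies in $\Ker\theta$. By (\ref{ideal}) it contains every
ideal of $L$ that lies in $\Ker\theta$.

c) The kernel $N$ of the action is an ideal, and $N\subseteq H$ because $N$ kills
$X$. For $h\in N$ and $v\in X^{\otimes r}$, evaluating the first factor of
$h\cdot(1\otimes v)=0$ at the origin gives $\theta(h)\cdot v=0$. Thus
$\theta(N)\subseteq N$. Conversely, let $J\subseteq H$ be an ideal of $L$ with
$\theta(J)\subseteq J$. Then $\psi(J)\subseteq X\otimes J$ by (\ref{ideal}), so
$J$ kills every $X^{\otimes r}$ by induction on $r$.

d) By (\ref{formulaA}) we have $\psi(V)\subseteq X\otimes V$.

e) As $f\omega=f(0)\omega$ for $f\in X$, we have, for $h\in H$ and
$v\in X^{\otimes r}$,
$$
h\cdot(\omega\otimes v)=\omega\otimes\theta(h)\cdot v,\qquad
y_i\cdot(f\otimes v)=\partial_if\otimes v .
$$
Suppose that $\omega^{\otimes r}$ generates $X^{\otimes r}$, as it does for
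$r=0$. By the first identity and $\theta(H)=L$, the submodule generated by
$\omega^{\otimes(r+1)}$ contains $\omega\otimes X^{\otimes r}$. By the second it
is all of $X^{\otimes(r+1)}$, since the $\partial^\alpha\omega$ span $X$. \qed

\medskip
{\bf Remark.} A faithful action forces $\psi$ to be injective. If moreover
$H\neq0$, then $\psi$ is proper, because $\psi(L)$ contains both $\partial_1$ and
$\psi(H)\neq0$. So for $H\neq0$ part c) gives the wording of \cite{FKS}: $L$ is
faithful $\psi$-self-similar exactly when $H$ contains no non-zero
$\theta$-invariant ideal of $L$. For $H=0$ the action is faithful, but
properness has to be assumed, as the inclusion of $\sum_ik\partial_i$ in
$\Der X$ shows. Likewise e), here as in the proof in \cite{FKS}, concerns the
action only; the injectivity of $\psi$ is decided by b).

\section{Constructing the self-similarity: proof of Theorem B}

Write (\ref{formulaB}) as $\psi=\rho+\tau$. By (\ref{finite}) the sum $\tau(a)$
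is finite, and $\tau(a)(0)=\theta(a)$. Also $\psi(y_i)=\partial_i$, since the
$y_j$ commute and $\theta(y_i)=0$. Termwise differentiation gives
$\partial_i\tau(a)=\tau([y_i,a])$. Indeed, the only terms not matched by the
shift of $\alpha_i$ are those on the right with $p>0$ and $\alpha_i=p-1$, and
they vanish by (\ref{finite}). Hence
\begin{equation}\label{shift}
[\partial_i,\psi(a)]=\psi([y_i,a])\quad\hbox{for all }a\in L .
\end{equation}

Consider the alternating bilinear map
$$
c(a,b)=[\psi(a),\psi(b)]-\psi([a,b]),
$$
and let $M$ be the span of its values. We have $M\subseteq X\otimes L$ because
$\rho$ is a homomorphism. By (\ref{shift}) and the Jacobi identity,
$$
\partial_i\,c(a,b)=c([y_i,a],b)+c(a,[y_i,b]),
$$
so $M$ is stable under all $\partial_i$. Again by (\ref{shift}), $c(y_i,b)=0$, so
$M$ is spanned by the $c(a,b)$ with $a,b\in P$. For these, the homomorphism $\ev$
gives
$$
c(a,b)(0)=[\theta(a),\theta(b)]-\theta([a,b])=0 .
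$$
By Lemma \ref{taylor}, $M=0$. Thus $\psi$ is a homomorphism, and its virtual
endomorphism is $a\mapsto\tau(a)(0)=\theta(a)$ on $\Ker\rho$.

Conversely, let $\psi=\rho+\tau$ be a homomorphism with
$\tau(L)\subseteq X\otimes L$ and $\psi(y_i)=\partial_i$. The only candidate is
$\theta(a)=\tau(a)(0)$. It kills the $y_i$, and on $P$ it is the homomorphism
$\ev\psi$. Since (\ref{shift}) holds,
$\theta(y^\alpha\circ a)=(\partial^\alpha\tau(a))(0)$. This gives (\ref{finite})
and, by Lemma \ref{taylor}, also (\ref{formulaB}). \qed

\begin{cor}\label{split}
Let $L=H\leftthreetimes L_0$, where $L_0$ is a subalgebra of $\Der X$ containing
all $y_i=\partial_i$. A homomorphism $\theta:H\to L$ is the virtual endomorphism
of a homomorphism $\psi:L\to L\wr\Der X$ extending the inclusion of $L_0$ if and
only if {\rm(\ref{finite})} holds for all $a\in H$ and
\begin{equation}\label{invariant}
\theta([\delta,H])=0\quad\hbox{for all }\delta\in L_0\cap\Der_0X .
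\end{equation}
\end{cor}

\begin{proof}
Apply Theorem B to the projection $\rho:L\to L_0$, for which
$P=H\leftthreetimes(L_0\cap\Der_0X)$. The map (\ref{formulaB}) is the inclusion
on $L_0$ exactly when $\theta$ is extended by zero on $L_0$. This extension
satisfies (\ref{finite}) for $a\in L_0$, and it is a homomorphism on $P$ exactly
when (\ref{invariant}) holds.
\end{proof}

{\bf Remark.} The $\delta$ with $\theta([\delta,H])=0$ form a subalgebra, so
(\ref{invariant}) may be tested on generators. Theorems 5.2, 6.1, 6.2, 7.1 and
7.2 of \cite{FKS} treat subalgebras of the Witt algebra, the Frank algebra,
$sl_{n+1}(k)$, the Heisenberg algebra $\mathcal H$ and $\mathcal H\oplus k$. In
each of them hypothesis 1 is (\ref{nil}). The remaining hypotheses, taken with
all exponents zero, contain (\ref{invariant}) for a generating set. So all five
follow from Corollary \ref{split}.

\section{Algebras of derivations and $sl_{n+1}(k)$: proof of Theorem C}

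In Theorem B take $y_i=\partial_i$, and let $\rho:L\to\Der X$ and
$\theta:L\cap\Der_0X\to L$ be the inclusions. The extension of $\theta$ to $L$
deletes the constant terms of the coefficients of a derivation. Since
$\ad\partial_i$ differentiates these coefficients, (\ref{finite}) holds, and we
obtain a homomorphism $\psi$.

The derivation part of $\psi$ is injective, so $\psi$ is injective and $L$ acts
faithfully already on $X$. It is proper, because $\psi(\partial_1)=\partial_1$
and $\ev\psi(a)=a$ for all $a$ in $P\neq0$.

For $L=sl_{n+1}(k)$ the stated formulas are read off from (\ref{formulaB}), since
$\theta$ kills derivations with constant coefficients and
$$
[\partial_j,E_{n+1,i}]=-x_i\partial_j-\delta_{i,j}E
=E_{j,i}-\delta_{i,j}E_{n+1,n+1}.
$$
This completes the proof. \qed

\section{The metabelian example: proof of Theorem D}

\subsection{Self-similarity}
We use the virtual endomorphism of \cite{FKS}. Take $n=1$ and $x=x_1$, and put
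$a_j=t^j\in A$ and $y_1=a_0$. Then $H=tA\leftthreetimes Q$ is an ideal with
complement $ka_0$, and
$$
\theta:H\to L,\qquad\theta(tf+q)=f+q\quad(f\in A,\ q\in Q),
$$
is an isomorphism. Since $(\ad a_0)^2=0$, Theorem B gives a homomorphism with
$$
\psi(a_0)=\partial_1,\qquad\psi(a_{j+1})=1\otimes a_j,\qquad
\psi(q_i)=1\otimes q_i-x\otimes a_{i-1}.
$$

a) Let $J\subseteq H$ be a $\theta$-invariant ideal of $L$. Then
$J\cap A\subseteq tA$ is closed under division by $t$, so it is zero. If
$f+q\in J$, then $[q,a_0]\in J\cap A=0$, whence $q=0$. Thus $J=0$. By Theorem A
c) and the remark after its proof, $L$ is faithful $\psi$-self-similar. It is
recurrent since $\theta$ is onto.

For $s\geq d$ let $V_s$ be the span of $Q$ and $a_0,\ldots,a_{s-1}$. These spaces
exhaust $L$, and $S(V_s)\subseteq V_{\max(s-1,d)}$. So every element is finite
state and the structure is contracting.

b) This is Theorem A e).

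c) If $x\otimes b=\psi(h)$, then $h\in H$ and $\theta(h)=0$, so $h=0$ and $b=0$.
Hence $X\otimes K\subseteq\psi(K)$ forces $K=0$.

\subsection{The homological type}
It remains to prove d). We use the Koszul (Chevalley--Eilenberg) resolution of
$k$ over $U(A)$, see \cite[Section 7.7]{W}. Its terms are
$C_j=U(A)\otimes\bigwedge^jA$ and its differential is
$$
u\otimes f_1\wedge\cdots\wedge f_j\mapsto\sum_i(-1)^{i-1}uf_i\otimes
f_1\wedge\cdots\wedge\widehat{f_i}\wedge\cdots\wedge f_j .
$$
The differential commutes with the diagonal action of $Q$, so this is a
resolution by $L$-modules. By the Poincar\'e--Birkhoff--Witt theorem,
$U(L)=U(A)\otimes U(Q)$ is a free right $U(Q)$-module and
$C_j\simeq U(L)\otimes_{U(Q)}\bigwedge^jA$.

Let $j\leq d$. On $A^{\otimes j}=k[t_1,\ldots,t_j]$ the element $q_i$ acts as
multiplication by $t_1^i+\cdots+t_j^i$. Since $j!\neq0$ in $k$, Newton's
identities show that the first $j$ power sums generate the ring of symmetric
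polynomials, over which $k[t_1,\ldots,t_j]$ is a finite module. So the quotient
$\bigwedge^jA$ is finitely generated over the Noetherian ring $U(Q)$, and it has
a resolution by finitely generated free modules. Inducing it to $U(L)$ shows that
$C_j$ is of type $FP_\infty$.

Let $B_j$ be the image of $C_j$ under the differential, with $B_0=k$. There are
exact sequences $0\to B_{j+1}\to C_j\to B_j\to0$. If $j<d$ and $B_{j+1}$ is of
type $FP_s$, then the mapping cone of resolutions of the first two terms shows
that $B_j$ is of type $FP_{s+1}$. As $B_d$ is finitely generated, $B_0=k$ is of
type $FP_d$. \qed

\end{document}
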